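# Einstein metrics on Stiefel manifolds by counting isosceles triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Arvanitoyeorgos, Dzhepko and Nikonorov on invariant Einstein metrics on real and quaternionic Stiefel manifolds. The Ricci curvature is a sum over triangles of matrix indices. For the metrics in question all triangles are isosceles, so the curvature can be read off by counting. Three sign checks then give all four Einstein metrics, over both fields at once.

## 1. Results and background

Let $G_n=SO(n)$ (the real case) or $G_n=Sp(n)$ (the quaternionic case).

**Theorem 1.** *Let $s\ge2$, $l\ge k\ge1$ and $n=sk+l$. In the real case assume $k\ge3$. Then $G_n/G_l$ has at least four pairwise non-proportional $G_n\times (G_k)^s$-invariant Einstein metrics. Two of them are Jensen's metrics.*

**Theorem 2.** *In both cases, for every $p\ge1$ there are $n,l$ such that $G_n/G_l$ has at least $p$ invariant Einstein metrics, no two of which are isometric even after rescaling.*

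Here $(G_k)^s$ acts by right translations. Jensen's metrics [6] are the Einstein metrics obtained from the normal metric by rescaling the fibres of $G_n/G_l\to G_n/(G_{n-l}\times G_l)$.

**Previous work.** These results are due to Arvanitoyeorgos, Dzhepko and Nikonorov [1, Theorems 1–3], who assume $l>k$ in the real case. Theirs is the simplest earlier proof I know. It has four stages:

1. Compute the Wang–Ziller structure constants [9] from ratios of Killing forms.
2. Compute the scalar curvature for each series of groups, and restrict it to a three-parameter family.
3. Apply the variational principle and Lagrange multipliers.
4. Eliminate a variable to obtain a quartic, and evaluate that quartic for each series.

Arvanitoyeorgos, Sakane and Statha [2, 3, 4] later found other Einstein metrics on Stiefel manifolds, using structure constants and Gröbner bases.

**What is new.** The main contribution is the proof, which is complete in Sections 2–4. Its only external geometric input is the textbook formula for the Ricci tensor of a homogeneous space.

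- A count of triangles replaces stages 1–3. The two fields differ only in a constant $\varepsilon$.
- Three sign checks, valid along whole line segments, replace stage 4. No quartic is formed, and Jensen's metrics need no separate calculation.
- The metrics of Theorem 2 are distinguished by a volume estimate. In [1] this step rests on the assertion that their full isometry groups differ.

The real case $l=k$ is included at no cost, although the quartic of [1] would also give it. An optional appendix extends the argument to arbitrarily many parameters, giving two Einstein metrics for each suitable chain of divisors of $n-l$. I have not seen that extension elsewhere.

**Credit.** The family of metrics, its two solution branches and the test value $t=1$ come from [1]. Expanding the Ricci tensor in an adapted basis is standard [8, 9], as is distinguishing Einstein metrics by normalized volume. For $s=2$, formulas (3) below agree with those in [2, 3].

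## 2. Ricci curvature as a sum over triangles

Put $(\mathbb F,d,\varepsilon)=(\mathbb R,1,-1)$ or $(\mathbb H,4,\tfrac12)$. The Lie algebra $\mathfrak g$ of $G_n$ consists of the skew-Hermitian matrices over $\mathbb F$. It carries the invariant inner product $Q(X,Y)=\frac12\operatorname{Re}\operatorname{tr}(X^*Y)$.

Write $e_{ij}$ for the matrix units. Let $\mathfrak g_{ij}=\mathfrak g_{ji}$ and $\mathfrak g_{ii}$ consist, respectively, of the matrices
$$
E_{ij}(u)=ue_{ij}-\bar ue_{ji}\quad(i\ne j,\ u\in\mathbb F),\qquad E_{ii}(v)=\sqrt2\,ve_{ii}\quad(v\in\operatorname{Im}\mathbb F).
$$
Taking $i\le j$ and letting $u,v$ run through the standard units gives a $Q$-orthonormal basis of $\mathfrak g$.

Let $n=m+l$ and $M=G_n/G_l$, where $G_l$ acts on the last $l$ indices, called the *tail*. The tangent space $\mathfrak p$ at the base point is the sum of the $\mathfrak g_{ij}$ with $i,j$ not both in the tail.

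Consider an invariant metric of the form $g=\bigoplus w_{ij}\,Q|_{\mathfrak g_{ij}}$, with *weights* $w_{ij}=w_{ji}>0$. Set $w_{ij}=0$ when both indices lie in the tail. Define
$$
\phi(w;a,b)=\frac{w^2-(a-b)^2}{ab}\quad\text{if }ab>0,\qquad \phi(w;a,b)=2\quad\text{if }ab=0 .
$$

**Lemma.** *We have $\operatorname{Ric}=\frac d2\bigoplus\rho_{ij}\,Q|_{\mathfrak g_{ij}}$ on $\mathfrak p$, where*
$$
\rho_{ij}=\sum_{h=1}^n\phi_h+\varepsilon(\phi_i+\phi_j),\qquad \phi_h=\phi(w_{ij};w_{ih},w_{jh}).\tag{1}
$$

In the real case $\mathfrak g_{ii}=0$, and the dummy weights $w_{ii}$ cancel from (1).

*Proof.* Conjugation by a diagonal matrix with entries of norm one induces an isometry of $M$ fixing the base point. The group of these matrices is transitive on the unit sphere of each nonzero $\mathfrak g_{ij}$. Its $h$-th factor acts nontrivially there exactly when $h\in\{i,j\}$. These modules are therefore irreducible and pairwise inequivalent. By Schur's lemma, it suffices to compute $\operatorname{Ric}(X,X)$ for one basis vector $X$ in each of them.

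For a compact group with Killing form $B$, and a $g$-orthonormal basis $(X_\alpha)$ of $\mathfrak p$, the standard formula [5, 7.38] is
$$
\operatorname{Ric}(X,X)=-\tfrac12B(X,X)-\tfrac12\sum_\alpha\big|[X,X_\alpha]_{\mathfrak p}\big|_g^2+\tfrac14\sum_{\alpha,\beta}g([X_\alpha,X_\beta]_{\mathfrak p},X)^2 .
$$
Expand it in our basis of $\mathfrak g$. For an unordered pair $\{U,V\}$ of basis vectors with weights $a,b$, put $c=Q([X,U],V)^2=Q([U,V],X)^2$. This pair contributes
$$
c,\qquad -\frac c2\Big(\frac ab+\frac ba\Big),\qquad \frac c2\,\frac{w_{ij}^2}{ab}
$$
to the three terms, the last two being absent if $ab=0$. Its total contribution is $\frac c2\phi(w_{ij};a,b)$. It remains to list the pairs with $c\neq0$.

For $i\ne j$ take $X=E_{ij}(1)$. The pairs are those in the relations
$$
[X,E_{jh}(u)]=E_{ih}(u)\quad(h\ne i,j),\qquad [X,E_{jj}(v)]=-[X,E_{ii}(v)]=\sqrt2\,E_{ij}(v).
$$
Each $h\ne i,j$ gives $d$ pairs with $c=1$. Each of $h=i$ and $h=j$ gives $d-1$ pairs with $c=2$. Since $2(d-1)=d(1+\varepsilon)$, we obtain (1).

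For $i=j$ and $\mathbb F=\mathbb H$ take $X=E_{ii}(\mathbf i)$. The relations are
$$
[X,E_{ih}(u)]=\sqrt2\,E_{ih}(\mathbf iu)\quad(h\ne i),\qquad [X,E_{ii}(\mathbf j)]=2\sqrt2\,E_{ii}(\mathbf k).
$$
Each $h\ne i$ gives two pairs with $c=2$, and $h=i$ gives one pair with $c=8$. Again we obtain (1). ∎

We will need $\phi$ only on isosceles triangles, where
$$
\phi(w;a,a)=(w/a)^2\quad(a>0),\qquad \phi(w;w,b)=\phi(w;b,w)=2-b/w\quad(b\ge0).\tag{2}
$$

## 3. Proof of Theorem 1

Split the first $m=sk$ indices into $s$ blocks of size $k$. For $x,t>0$, define the weights by the second column of the table. The other columns give $\phi_h$, by (2).

| position of $i,j$ | $w_{ij}$ | $h$ in a block containing $i$ or $j$ | $h$ in another block | $h$ in the tail |
|---|---|---|---|---|
| 1. same block | $x$ | $1$ | $x^2$ | $x^2t^2$ |
| 2. different blocks | $1$ | $2-x$ | $1$ | $t^2$ |
| 3. a block and the tail | $1/t$ | $2-xt$ | $2-t$ | $2$ |

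The rows correspond to subspaces $\mathfrak p_1,\mathfrak p_2,\mathfrak p_3$ of $\mathfrak p$. Conjugation by $(G_k)^s\times G_l$ preserves each of them, so the weights define a $G_n\times(G_k)^s$-invariant metric. Different pairs $(x,t)$ give non-proportional metrics.

Counting the indices $h$ in (1) gives, for the three rows,
$$
\begin{aligned}
\rho_1&=(k+2\varepsilon)+(m-k)x^2+lx^2t^2,\\
\rho_2&=2(k+\varepsilon)(2-x)+(m-2k)+lt^2,\\
\rho_3&=(k+\varepsilon)(2-xt)+(m-k)(2-t)+2(l+\varepsilon).
\end{aligned}\tag{3}
$$
By hypothesis, $k+\varepsilon$ and $k+2\varepsilon$ are positive. The metric is Einstein if and only if
$$
\rho_1=x\rho_2\qquad\text{and}\qquad \rho_2=t\rho_3 .
$$

**The first equation** factors:
$$
\rho_1-x\rho_2=(1-x)\big[k+2\varepsilon-(m+k+2\varepsilon+lt^2)x\big].
$$
It therefore holds on two disjoint continuous graphs in the strip $0<x\le1$, namely
$$
x=1\qquad\text{and}\qquad x=\frac{k+2\varepsilon}{m+k+2\varepsilon+lt^2}.\tag{4}
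$$

**The second equation** says that the polynomial $f=\rho_2-t\rho_3$ vanishes. For *every* $x\in(0,1]$ we have:

- At $t=0$, $f=\rho_2>0$.
- At $t=1$, $f=k-l-(k+\varepsilon)x<0$.
- At $t=4$, $f>0$, because $\rho_2>16l$ and $\rho_3\le2l+4\varepsilon\le4l$ (using $m\ge2k$).

By the intermediate value theorem, each graph in (4) contains a zero of $f$ with $0<t<1$ and another with $1<t<4$. This gives four Einstein metrics.

Up to scale, the metrics with $x=1$ are exactly the rescalings of the normal metric along the fibres of $M\to G_n/(G_m\times G_l)$. Since $f$ is quadratic in $t$ on this line, our two solutions on it are its only solutions. They are Jensen's metrics. ∎

## 4. Proof of Theorem 2

Fix $m=3^{p+1}$ and let $l\ge m$. For each $k\in\{3,3^2,\dots,3^p\}$, take an Einstein metric $g_k$ on $M=G_{m+l}/G_l$ lying on the second graph in (4), with $1<t<4$.

Since $\rho_1>0$, its Ricci tensor is itself a Riemannian metric. Let $V_k$ be the volume of $M$ in that metric. Rescaling $g_k$, or replacing it by an isometric metric, does not change $V_k$. By the Lemma,
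$$
V_k^2=C\,\rho_1^{d_1}\rho_2^{d_2}\rho_3^{d_3},\qquad d_i=\dim\mathfrak p_i,
$$
where $C$ is independent of $k$. Here $d_1$ is independent of $l$, while $d_2=dm(m-k)/2$ and $d_3=dml$.

Let $l\to\infty$, and write $\asymp$ for equality up to factors bounded above and below by positive constants. Since $x=O(1/l)$, formulas (3) give
$$
\rho_1\asymp1,\qquad \rho_2\asymp l,\qquad \rho_3=2l\,\big(1+O(1/l)\big).
$$
In particular $\rho_3^{d_3}\asymp(2l)^{dml}$ for every $k$. Hence
$$
V_k^2/V_{k'}^2\asymp l^{\,dm(k'-k)/2}.
$$
For large $l$ the $p$ numbers $V_k$ are therefore distinct. ∎

## Appendix: nested blocks

This appendix is not needed for Theorems 1 and 2. It applies the same count and sign checks with more parameters, in the real case.

**Proposition.** *Let $3\le k_1<\dots<k_r=m$, each number dividing the next, and let $l>m/2$. Then $SO(m+l)/SO(l)$ has two invariant Einstein metrics associated with this chain. For fixed $m,l$, all these metrics are distinct modulo scaling and conjugation by $O(m)$.*

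For $m=2^a\ge4$ this gives $m/2$ metrics, whereas Theorem 1, applied to all divisors, guarantees $2(a-1)$. We do not claim here that they are pairwise non-isometric.

*Proof.* Put $k_0=1$, $k_{r+1}=n=m+l$ and $a_p=k_p-k_{p-1}$. Partition the first $m$ indices into nested blocks of sizes $k_1,\dots,k_r$, and regard all $n$ indices as one further block. Give a pair of indices, not both in the tail, weight $x_p$ if its smallest common block has size $k_p$. Put $q_p=x_p/x_{p+1}$, $t=q_r$ and
$$
u_p=\sum_{b=1}^{p-1}a_b\Big(1-\frac{x_b}{x_p}\Big),\qquad v_p=\sum_{b=p+1}^{r+1}a_b\Big(\frac{x_p}{x_b}\Big)^2 .
$$
These are polynomials in $q_1,\dots,q_r$. All triangles are again isosceles, so (1) and (2) give
$$
\rho_p=k_p-2+2u_p+v_p\quad(p\le r),\qquad \rho_{r+1}=2(n-2)-t(m-1-u_r).
$$

The Einstein equations are $\rho_p=q_p\rho_{p+1}$ for $1\le p\le r$. We have $v_p=q_p^2(a_{p+1}+v_{p+1})$ and $u_{p+1}=(1-q_p)(k_p-1)+q_pu_p$. For $p<r$ it follows that $\rho_p-q_p\rho_{p+1}=(1-q_p)f_p$, where
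$$
f_p=k_p-2+2u_p-q_p\,(k_{p+1}+k_p-2-2u_p+v_{p+1}).
$$
The last equation is $f_r=0$, where
$$
f_r=m-2+2u_r-2(n-2)t+(n-1-u_r)t^2 .
$$

For $q_1,\dots,q_{r-1}\in[0,1]$ we have $0\le u_p\le k_{p-1}-1$ for all $p\le r$. This determines the following signs.

- For $p<r$, $f_p$ is positive at $q_p=0$. At $q_p=1$ it equals $4u_p-k_{p+1}-v_{p+1}$, which is negative because $k_{p+1}\ge4k_{p-1}$.
- At $t=0,1,2$, the values of $f_r$ are $m-2+2u_r>0$, $\ u_r+1-l<0$ and $\ m+2-2u_r>0$.

The Poincaré–Miranda theorem [7] states that continuous functions $f_1,\dots,f_r$ on an $r$-dimensional box have a common zero if each $f_p$ has opposite signs on the $p$-th pair of opposite faces. Apply it to $[0,1]^{r-1}\times[0,1]$ and to $[0,1]^{r-1}\times[1,2]$. The signs are strict, so both zeros are interior. They give two Einstein metrics with $x_1<\dots<x_r$, one with $t<1$ and one with $t>1$.

Finally, the eigenvalues $x_p$ of $g$ relative to $Q$ on $\mathfrak{so}(m)$ have multiplicities $ma_p/2$, which determine the chain. Scaling and conjugation by $O(m)$ preserve these multiplicities, their order, and $t$. ∎
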